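# A short proof of stability for 2D MHD with only horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Yan, Zhu and Zhu proved that a vertical magnetic field of strength $\gamma$ is stable in $H^2(\mathbb R^2)$ for the MHD equations with only horizontal viscosity $\nu$ and horizontal magnetic diffusivity $\mu$. We give a short proof using one balance law and one Lyapunov functional. It covers all their stability thresholds at once and enlarges them. For $\nu=\mu\le\gamma$, the admissible size grows from $\nu^{2/3}\gamma^{1/3}$ to $\sqrt{\nu\gamma}$. An appendix shows that this scale is optimal when $\gamma/\nu$ is large.

## 1. Introduction

Let $\nu,\mu,\gamma>0$. A perturbation $(u,b)$ of the steady state $(0,\gamma e_2)$ on $\mathbb R^2$ satisfies

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=\nu\partial_1^2u+\gamma\partial_2b,\\
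\partial_tb+u\cdot\nabla b-b\cdot\nabla u&=\mu\partial_1^2b+\gamma\partial_2u,\\
\nabla\cdot u=\nabla\cdot b&=0.
\end{aligned}\tag{1}
$$

Set
$$\nu_m=\min\{\nu,\mu\},\qquad \nu_M=\max\{\nu,\mu\},\qquad \kappa=\sqrt{\nu_M/\nu_m}\ge1 .$$
We use the norms $\|g\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha g\|_{L^2}^2$. The symbol $\lesssim$ hides only absolute constants.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $u_0,b_0\in H^2(\mathbb R^2)$ be divergence free, and suppose that*
$$\|u_0\|_{H^2}+\|b_0\|_{H^2}\le c_0\Theta,\qquad \Theta=\min\Big\{\gamma,\ \sqrt{\gamma\nu_m/\kappa}\Big\}.$$
*Then (1) has a unique solution $(u,b)\in C([0,\infty);H^2)$ with these data and with $\partial_1u,\partial_1b\in L^2(0,\infty;H^2)$. For all $t\ge0$,*
$$
\|u(t)\|_{H^2}^2+\|b(t)\|_{H^2}^2+\int_0^t\big(\nu\|\partial_1u\|_{H^2}^2+\mu\|\partial_1b\|_{H^2}^2\big)\,d\tau
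\le2\big(\|u_0\|_{H^2}^2+\|b_0\|_{H^2}^2\big).\tag{2}
$$

### Previous results

To our knowledge, the only earlier proof of this stability is that of Wu, Yan, Zhu and Zhu [9]. They obtain the same conclusion, with an unspecified absolute constant in (2), for the thresholds
$$
\Theta_1=\min\{\nu_m,\ \gamma/\kappa\},\qquad
\Theta_2=\min\Big\{\nu_m^{2/3}\gamma^{1/3},\ \sqrt{\gamma\nu_m/\kappa},\ \gamma/\kappa\Big\}.
$$
The first is their Theorem 1.1. The second is their Remark 1.6, which contains their Theorem 1.2 and Corollary 1.3. Since $\Theta_1\le\Theta_2\le\Theta$, Theorem 1 contains all of these statements.

Li and Ye [6] have since announced global regularity for large data. The question here is a bound uniform in time, and we do not use their result.

### What is new

The proof in [9] combines three mechanisms:

- an integration by parts in time for a critical cubic term;
- pointwise interaction functionals, following Ding, Pan and Zhu [2];
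- for $\Theta_2$, div–curl estimates for four pairs of differential operators.

Each produces its own family of error terms. We replace all three by a single interaction potential, built from the *full* $H^2$ energies of the two Elsässer waves on horizontal lines.

The key is to keep transport and pressure as *fluxes* in the balance law. In the div–curl argument of [9] they are sources, paid for by dissipation, and this forces one of the two densities to contain a horizontal derivative. As fluxes, they cost only a small multiple of the overlap of the two waves, which the potential itself controls. No horizontal derivative is then required, and one estimate handles every cubic term, including the critical one.

The general tools are known. The use of counter-propagating Alfvén waves goes back to Bardos, Sulem and Sulem [1], and the form of our functional is Glimm's [4]. Jiang, Ren and Zhou [5] bounded the cubic terms of fully dissipative MHD by products of line energies, which they controlled by a div–curl lemma (see also [8]). Line energies at the $L^2$ level also appear in a uniqueness argument in [10].

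Section 2 proves the a priori estimate from scratch. Section 3 is the routine passage from smooth solutions to $H^2$ data. The appendix is not needed for Theorem 1.

## 2. The a priori estimate

The Elsässer variables $z^\pm=u\pm b$ are divergence free and satisfy
$$
\partial_tz^\pm\mp\gamma\partial_2z^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=\partial_1^2(\nu u\pm\mu b),\tag{3}
$$
where $p=\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(z_i^+z_j^-)$. In this section $z=(z^+,z^-)$ is *smooth*, meaning that $z\in C^1([0,T];H^k)$ for every $k$. This justifies all the integrations by parts below.

### 2.1. The balance law

Write $y=x_2$. For functions or vector fields on $\mathbb R^2$, put
$$
\langle g,h\rangle(y)=\sum_{|\alpha|\le2}\int_{\mathbb R}(\partial^\alpha g\cdot\partial^\alpha h)(x_1,y)\,dx_1,\qquad [g]=\langle g,g\rangle^{1/2}.
$$
The sum includes vertical derivatives, so $\int[g]^2\,dy=\|g\|_{H^2}^2$. The one-dimensional inequality $\sup|h|^2\le\int(|h|^2+|h'|^2)$ gives
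$$
\sup_{x_1}|\partial^\beta g(x_1,y)|\le[g](y)\qquad\text{for }|\beta|\le1.\tag{4}
$$

Define the line energies $\rho^\pm=[z^\pm]^2$. The total energy, the dissipation and the overlap are
$$
E=\int(\rho^++\rho^-)\,dy,\qquad
D=\nu\|\partial_1u\|_{H^2}^2+\mu\|\partial_1b\|_{H^2}^2,\qquad
I=\int\rho^+\rho^-\,dy.
$$
Note that $E=2(\|u\|_{H^2}^2+\|b\|_{H^2}^2)$.

Apply $\partial^\alpha$ to (3) and take the scalar product with $2\partial^\alpha z^\pm$. The top-order transport term and the pressure together give
$$\nabla\cdot\big(z^\mp|\partial^\alpha z^\pm|^2+2\,\partial^\alpha p\;\partial^\alpha z^\pm\big).$$
Integrating in $x_1$ and summing over $|\alpha|\le2$, we obtain
$$
\partial_t\rho^\pm\mp\gamma\,\partial_y\rho^\pm+\partial_yf^\pm=-d^\pm-r^\pm,\tag{5}
$$
where
$$
\begin{aligned}
f^\pm&=\sum_{|\alpha|\le2}\int z_2^\mp\,|\partial^\alpha z^\pm|^2\,dx_1+2\langle p,z_2^\pm\rangle,\\
d^\pm&=2\big\langle\partial_1(\nu u\pm\mu b),\ \partial_1z^\pm\big\rangle,\\
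r^\pm&=2\sum_{|\alpha|\le2}\ \sum_{0\ne\beta\le\alpha}\binom\alpha\beta\sum_{j=1}^2\int\partial^\beta z_j^\mp\;\big(\partial_j\partial^{\alpha-\beta}z^\pm\cdot\partial^\alpha z^\pm\big)\,dx_1 .
\end{aligned}
$$

### 2.2. Estimates for the three terms

**Lemma 2.** *There is an absolute constant $K\ge8$ such that*

(a) $\displaystyle\int(d^++d^-)\,dy=4D\quad$ and $\quad\displaystyle\int|d^\pm|\,dy\le4\kappa D$;

(b) $\displaystyle R:=\int(|r^+|+|r^-|)\,dy\le\frac12D+\frac K{\nu_m}I$;

(c) $\displaystyle\int\big(|f^+|\rho^-+|f^-|\rho^+\big)\,dy\le K\sqrt E\,I$.

*Proof.* (a) The cross terms cancel in $d^++d^-$, which gives the identity. The inequality follows from Cauchy–Schwarz and
$$
\|\partial_1(\nu u\pm\mu b)\|_{H^2}^2\le2\nu_MD,\qquad\|\partial_1z^\pm\|_{H^2}^2\le2D/\nu_m.\tag{6}
$$

(b) We claim that each integral in $r^\pm$ is at most $2[z^+][z^-][\partial_1z^\pm]$ in absolute value. Note that $|\alpha-\beta|\le1$.

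If $j=1$, then $|\partial_1\partial^{\alpha-\beta}z^\pm|\le[\partial_1z^\pm]$ by (4). Apply Cauchy–Schwarz to the other two factors. (This case includes the critical term $N_{51}$ of [9].)

If $j=2$, we use $\nabla z_2^\mp=\partial_1(z_2^\mp,-z_1^\mp)$. Since $\beta\neq0$, it gives $\partial^\beta z_2^\mp=\partial_1g$, where $g$ is, up to sign, a derivative of order at most one of a component of $z^\mp$. Thus $|g|\le[z^\mp]$ by (4). The integral equals
$$-\int g\;\partial_1\big(\partial_2\partial^{\alpha-\beta}z^\pm\cdot\partial^\alpha z^\pm\big)\,dx_1 .$$
Both factors in the parentheses are derivatives of order at most two, so the product rule and Cauchy–Schwarz prove the claim.

Integrating the claim in $y$ and using (6) gives $R\lesssim\sqrt I\,\sqrt{D/\nu_m}$. Young's inequality yields (b).

(c) By Plancherel, $\|p\|_{L^2}\lesssim\big\||z^+||z^-|\big\|_{L^2}$. By incompressibility, $-\Delta p=\sum_{i,j}\partial_jz_i^+\,\partial_iz_j^-$. Hence
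$$
\|p\|_{H^3}\lesssim\|p\|_{L^2}+\|\nabla\Delta p\|_{L^2}
\lesssim\Big\||z^+||z^-|+|\nabla z^+||\nabla^2z^-|+|\nabla^2z^+||\nabla z^-|\Big\|_{L^2}\lesssim\sqrt I .
$$
In the last step we applied (4), on each horizontal line, to a factor with at most one derivative. It follows that
$$\sup_y\,[p]^2\le2\int[p]\,[\partial_2p]\,dy\lesssim I .$$
Now $|f^\pm|\le\|z^\mp\|_{L^\infty}\,\rho^\pm+2[p][z^\pm]$ and $\|z^\mp\|_{L^\infty}\lesssim\sqrt E$. Therefore
$$
\int|f^\pm|\,\rho^\mp\,dy\lesssim\sqrt E\,I+\sqrt I\int\sqrt{\rho^+\rho^-}\,\sqrt{\rho^\mp}\,dy\lesssim\sqrt E\,I.\qquad\blacksquare
$$

### 2.3. The Lyapunov functional

The wave $z^+$ travels down and $z^-$ travels up. The following potential measures the parts that have yet to meet:
$$Q=\iint_{y'<y}\rho^+(y)\,\rho^-(y')\,dy'\,dy,\qquad0\le Q\le E^2 .$$
Put $W^-(y)=\int_{-\infty}^y\rho^-$ and $W^+(y)=\int_y^\infty\rho^+$, so that $\sup W^++\sup W^-=E$. By (5) and one integration by parts,
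$$
\begin{aligned}
Q'&=\int\big(W^-\partial_t\rho^++W^+\partial_t\rho^-\big)\,dy\\
&=-2\gamma I+\int\big(f^+\rho^--f^-\rho^+\big)\,dy-\sum_\pm\int W^\mp(d^\pm+r^\pm)\,dy .
\end{aligned}
$$
Apply Lemma 2 to this identity and to the integral of (5) in $y$. This gives
$$
Q'\le-\big(2\gamma-K\sqrt E\big)I+E\,(4\kappa D+R),\qquad E'\le-4D+R.\tag{7}
$$

Set $\lambda=2K/(\gamma\nu_m)$. As long as $E\le\Theta^2/K^2$, we have
$$K\sqrt E\le\gamma,\qquad4\kappa\lambda E\le8/K\le1 ,$$
and in particular $\lambda E\le\frac14$. Then (7) and Lemma 2(b) give
$$
(E+\lambda Q)'\le-3D+2R-\frac{2K}{\nu_m}I\le-2D .
$$
Since $0\le\lambda Q\le\lambda E^2\le E/4$, integration in time yields
$$
E(t)+2\int_0^tD\,d\tau\le\tfrac54E(0).\tag{8}
$$

Take $c_0=1/(2K)$. The hypothesis of Theorem 1 gives $E(0)\le\frac12\Theta^2/K^2$. By (8) and continuity, $E$ never reaches $\Theta^2/K^2$. Thus (8), and with it (2), holds for as long as the solution is smooth.

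## 3. Existence, uniqueness and continuity

Since $(1+\xi_1^2)^{-1}(1+\xi_2^2)^{-1}$ is integrable on $\mathbb R^2$, Cauchy–Schwarz in Fourier space gives
$$
\|\nabla z\|_{L^\infty}\lesssim\|z\|_{H^2}+\|\partial_1z\|_{H^2}.\tag{9}
$$
So (2) bounds $\nabla z$ in $L^2(0,T;L^\infty)$ for every finite $T$.

**Uniqueness.** Let $z,w\in C([0,T];H^2)$ solve (3). In the $L^2$ estimate for $z-w$, the transport and pressure terms vanish and the diffusion has a good sign. Only $(z^\mp-w^\mp)\cdot\nabla w^\pm$ remains, so
$$
\frac d{dt}\|z-w\|_{L^2}^2\lesssim\|\nabla w\|_{L^\infty}\|z-w\|_{L^2}^2.\tag{10}
$$
Uniqueness follows from (9) and Gronwall's inequality.

**Smooth data.** Suppose the data lie in every $H^k$. We use the classical energy method, exactly as for the Euler equations [7, Chapter 3]. For $|\alpha|\le k$, the standard commutator estimate
$$\|\partial^\alpha(a\cdot\nabla g)-a\cdot\nabla\partial^\alpha g\|_{L^2}\le C_k\big(\|\nabla a\|_{L^\infty}\|g\|_{H^k}+\|\nabla g\|_{L^\infty}\|a\|_{H^k}\big)$$
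gives
$$\frac d{dt}\|z\|_{H^k}^2\le C_k\|\nabla z\|_{L^\infty}\|z\|_{H^k}^2 ,$$
both for (3) and for its Fourier truncations. The truncations are ODEs in $L^2$. Their solutions are therefore bounded in every $H^k$ for a time depending only on $\|z(0)\|_{H^3}$, and a subsequence converges to a smooth solution. By the same inequality, this solution continues while $\int_0^t\|\nabla z\|_{L^\infty}\,d\tau$ is finite. Under the hypothesis of Theorem 1 it is global, by (2) and (9).

**Data in $H^2$.** Mollify the data, which does not increase their $H^2$ norms. The resulting global smooth solutions satisfy (2). By (9) and (10) they are Cauchy in $C([0,T];L^2)$ for every $T$, and hence in $C([0,T];H^1)$ by interpolation. The limit solves (1), and it satisfies (2) by weak lower semicontinuity.

**Continuity in $H^2$.** For $|\alpha|=2$, the function $g=\partial^\alpha z^\pm$ solves
$$\partial_tg+a\cdot\nabla g=F+\partial_1G,\qquad a=z^\mp\mp\gamma e_2,\qquad G=\partial_1\partial^\alpha(\nu u\pm\mu b).$$
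Here $F$ collects the commutator and the pressure, and $\|F\|_{L^2}\lesssim\|\nabla z\|_{L^\infty}\|z\|_{H^2}$ by the formula for $\Delta p$. Thus $g$, $\partial_1g$, $F$ and $G$ all lie in $L^2((0,T)\times\mathbb R^2)$.

Let $J_\varepsilon$ denote mollification in $x$. Friedrichs' lemma [3] states that, for Lipschitz $a$ and $g\in L^2$, the commutator $a\cdot\nabla J_\varepsilon g-J_\varepsilon(a\cdot\nabla g)$ has $L^2$ norm $\lesssim\|\nabla a\|_{L^\infty}\|g\|_{L^2}$ and tends to zero in $L^2$. Hence $J_\varepsilon g\in C([0,T];L^2)$ solves the same equation with sources $F_\varepsilon\to F$ and $G_\varepsilon\to G$ in $L^2((0,T)\times\mathbb R^2)$. The difference $h=J_\varepsilon g-J_{\varepsilon'}g$ satisfies
$$
\sup_{[0,T]}\|h\|_{L^2}^2\le\|h(0)\|_{L^2}^2+2\int_0^T\big(\|F_\varepsilon-F_{\varepsilon'}\|_{L^2}\|h\|_{L^2}+\|G_\varepsilon-G_{\varepsilon'}\|_{L^2}\|\partial_1h\|_{L^2}\big)\,dt .
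$$
The right side tends to zero as $\varepsilon,\varepsilon'\to0$, so $g\in C([0,T];L^2)$. This completes the proof of Theorem 1. $\blacksquare$

## Appendix. The scale $\sqrt{\nu\gamma}$ is optimal

For $\nu=\mu\le\gamma$ we have $\Theta=\sqrt{\nu\gamma}$. We show that, as $\gamma/\nu\to\infty$, no threshold of larger order can give (2), even with another absolute constant in place of $2$. This concerns amplification of the norm, not blow-up.

**Proposition 3.** *For every $M>0$ there is $A>0$ with the following property. If $\nu=\mu$ and $\gamma\ge A\nu$, there are smooth divergence-free data with $\|z(0)\|_{H^2}\le A\sqrt{\nu\gamma}$ such that any solution $z\in C([0,\infty);H^2)$ with these data satisfies*
$$\sup_t\|z(t)\|_{H^2}>M\|z(0)\|_{H^2}.$$

*Proof.* We let a long wave $z^-$ shear an oscillating wave $z^+$. This is the classical Kelvin–Orr mechanism for Couette flow.

We will choose $T\ge1$ and then $N\ge1$, both depending only on $M$, and take $A\ge N^4$. The statement is invariant under the scaling $z\mapsto sz(st,x)$, $(\nu,\gamma)\mapsto(s\nu,s\gamma)$. We may therefore assume $\nu=N^{-3}$ and $\gamma\ge N$.

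Put $\ell=\gamma T$. Constants $C_T$ depend only on $T$. We write $\mathcal O$ for any function whose $L^2$ norm is at most $C_TN^{-3}\sqrt\ell$ for $0\le t\le T$.

*An approximate solution.* Fix a nonzero $\phi\in C_c^\infty((-1,1)^2)$ and a function $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $[-5,5]^2$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, and let $\mathbb P$ be the Leray projection. With $\theta=x_2+\gamma t-tx_1$, define
$$
\psi=\frac{\phi(x_1,\theta/\ell)\sin N\theta}{N^3\sqrt{1+t^2}},\qquad
V=\nabla^\perp\Big(\frac{x_1^2}2\,\chi\Big(x_1,\frac{x_2-\gamma t}\ell\Big)\Big),\qquad
h=\frac{\mathbb P(\psi e_2)}{2\gamma}.
$$
Set $w^+=\nabla^\perp\psi$ and $w^-=V+h$.

The supports of $\psi$ and $V$ have area $\lesssim\ell$. For $k\le3$ and $t\le T$, we have $|\nabla^k\psi|\le C_TN^{k-3}$ and $|\nabla^kV|\lesssim1$. In particular $\|h\|_{H^3}\le C_T\sqrt\ell/\gamma\le C_T$, and so $\|\nabla w\|_{L^\infty}\le C_T$. At $t=0$ the bounds on $\psi$ do not depend on $T$, so $\|w(0)\|_{H^2}\lesssim\sqrt\ell$.

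On the support of $\psi$ we have $|x_1|\le1$ and $|x_2-\gamma t|\le4\ell$. Hence $V=x_1e_2$ near this set. Both $X=\partial_t+(x_1-\gamma)\partial_2$ and $\partial_1+t\partial_2$ annihilate $\theta$, so
$$X\psi=-\frac{t\,\psi}{1+t^2},\qquad\eta:=(\partial_1+t\partial_2)\psi=\mathcal O .$$
Direct computation now gives
$$
\begin{aligned}
(\partial_t-\gamma\partial_2+V\cdot\nabla)w^++\frac{\nabla\psi}{1+t^2}&=\frac{\eta}{1+t^2}\,(1,-t)=\mathcal O,\\
(\partial_t+\gamma\partial_2)w^-+\mathbb P(w^+\cdot\nabla V)&=\frac1{2\gamma}\,\mathbb P\big((X\psi-x_1\partial_2\psi)e_2\big)=\mathcal O,
\end{aligned}
$$
where the last step uses $\gamma\ge N$. The remaining terms $h\cdot\nabla w^+$, $w^+\cdot\nabla h$ and $\nu\partial_1^2w^\pm$ are also $\mathcal O$. Thus $w$ solves (3) up to gradients and a force $\mathcal O$.

Let $z$ be a solution with $z(0)=w(0)$. The estimate (10), with this force included, gives $z-w=\mathcal O$.

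*Growth.* At time $T$ we have $w^+=-(1,T)\,\partial_2\psi+\eta e_2$, so
$$|w^+|=N^{-2}|\phi(x_1,\theta/\ell)\cos N\theta|+\mathcal O .$$
Take $N$ large in terms of $T$. Using the Riemann–Lebesgue lemma for the first bound, we get
$$
\|w^+\|_{L^2}\gtrsim\frac{\sqrt\ell}{N^2},\qquad
\|z^+-w^+\|_{L^2}\le\tfrac12\|w^+\|_{L^2},\qquad
\|\psi\|_{L^2}\lesssim\frac{\sqrt\ell}{TN^3}.
$$
Integration by parts and interpolation give
$$
\tfrac12\|w^+\|_{L^2}^2\le\int z^+\cdot\nabla^\perp\psi\,dx\lesssim\|\nabla z^+\|_{L^2}\|\psi\|_{L^2}\lesssim\|w^+\|_{L^2}^{1/2}\,\|z^+\|_{H^2}^{1/2}\,\|\psi\|_{L^2}.
$$
Therefore
$$\|z^+(T)\|_{H^2}\gtrsim\frac{\|w^+\|_{L^2}^3}{\|\psi\|_{L^2}^2}\gtrsim T^2\sqrt\ell\gtrsim T^2\|z(0)\|_{H^2}.$$
Choose $T$ so that this amplification factor exceeds $M$. Finally, $\|z(0)\|_{H^2}\lesssim\sqrt\ell=\sqrt{TN^3}\,\sqrt{\nu\gamma}$, so $A$ can be chosen to depend only on $M$. $\blacksquare$
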